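\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\cS{\mathcal S}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{K\"ahler-Einstein metrics on smoothable $\Q$-Fano varieties\\ via Aubin's continuity path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Spotti, Sun and Yao on the existence of K\"ahler-Einstein metrics on K-polystable, $\Q$-Gorenstein smoothable $\Q$-Fano varieties, and on their Gromov-Hausdorff continuity in a smoothing. The proof follows Aubin's path on the smooth fibers and keeps track of a single determinant.
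\end{abstract}

\section{Introduction}

By the work of Chen, Donaldson and Sun \cite{CDS}, a K-polystable Fano manifold carries a K\"ahler-Einstein (KE) metric. Gromov-Hausdorff limits of such manifolds are singular Fano varieties \cite{DS}, so the compactification of their moduli space calls for an existence theorem on the singular varieties which can be smoothed. This was obtained by Spotti, Sun and Yao \cite{SSY} and, independently, by Li, Wang and Xu \cite{LWX}. Our purpose is to give a simpler proof of the main theorem of \cite{SSY}.

We use the terminology of that paper. A \emph{$\Q$-Fano variety} is a normal complex projective variety with klt singularities whose anticanonical divisor is $\Q$-Cartier and ample. A \emph{weak KE metric} on it is a K\"ahler current in $2\pi c_1$ which has continuous local potentials and restricts to a smooth KE metric on the regular locus. A \emph{$\Q$-Gorenstein smoothing} of a $\Q$-Fano variety $X_0$ is a flat family $\pi:\X\to\Delta$ over a disc, with central fiber $X_0$ and smooth fibers $X_t$ for $t\ne0$, such that $K_{\X/\Delta}$ is $\Q$-Cartier. After shrinking $\Delta$ we fix an integer $\lambda>0$ for which $L=-\lambda K_{\X/\Delta}$ is a relatively very ample line bundle. We put $n=\dim X_0$.

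\begin{thm}[\cite{SSY}]\label{main}
Suppose that $X_0$ is a K-polystable $\Q$-Fano variety and that $\pi:\X\to\Delta$ is a $\Q$-Gorenstein smoothing of it.
\begin{enumerate}
\item There is a weak KE metric $\omega_0$ on $X_0$.
\item If $\Aut(X_0)$ is discrete, then there is a smooth KE metric $\omega_t$ on $X_t$ for every small $t\neq0$, and $(X_t,\omega_t)\to(X_0,\omega_0)$ as $t\to0$, in the Gromov-Hausdorff sense of \cite{DS}.
\end{enumerate}
\end{thm}

Let us compare with the known proofs. Both \cite{SSY} and \cite{LWX} deform a cone angle on the singular fiber, and apply the existence theorem of \cite{CDS} to the nearby pairs. In \cite{SSY} this involves a homogeneous Monge-Amp\`ere equation on $\X$, the subharmonicity of the log-Ding functional, the semicontinuity of the maximal angle, and separate arguments for openness and closedness. Alternatively, part 1 follows without smoothability from the variational method \cite{LTW,Li} combined with the higher rank finite generation theorem of Liu, Xu and Zhuang \cite{LXZ}; see \cite{DZ} for a recent treatment of the analytic side. For part 2 one adds the openness of uniform K-stability \cite{BL} or the relative pluripotential theory of Pan and Trusiani \cite{PT}. That route proves more, but it is much longer.

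We use none of these results. Besides classical material we quote two theorems, both stated below: the compactness theorem of Donaldson-Sun and Liu-Sz\'ekelyhidi for \emph{smooth} K\"ahler manifolds with a lower Ricci bound (Theorem \ref{compact}), and Berndtsson's uniqueness theorem (Theorem \ref{unique}). Neither involves K-stability, and their conical counterparts are inputs to \cite{SSY} as well.

We now describe the argument and the plan of the paper. We write Hermitian metrics on the anticanonical bundle additively. Thus $e^{-\phi}$ is a volume form on the regular locus, the curvature is $\omega_\phi=\ddb\phi$, and $\MA(\phi)=V^{-1}\omega_\phi^n$ with $V=(2\pi)^n(-K_{X_0})^n$. Given a reference metric $\psi$, Aubin's equation is
\begin{equation}\label{eq}
\MA(\phi)=c\,e^{-s\phi-(1-s)\psi},\qquad s\in[0,1],
\end{equation}
where $c>0$ is an unspecified constant. For smooth data it says that $\Ric\omega_\phi=s\omega_\phi+(1-s)\omega_\psi$. We solve it only on the smooth fibers. Section \ref{sec2} gives a uniform starting point.

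\begin{thm}\label{start}
After shrinking $\Delta$, there is $s_0\in(0,1)$ with the following property. Let $\psi$ be a continuous metric on $-K_{\X/\Delta}$ whose restrictions $\psi_t$ to $X_t$, $t\ne0$, are smooth with positive curvature. Then for every $t\neq0$ the path $\phi_{t,s}$ of solutions of \eqref{eq} on $X_t$ extends beyond $s=s_0$, and $\osc(\phi_{t,s_0}-\psi_t)$ is bounded independently of $t$.
\end{thm}

In Section \ref{sec3} we take $\psi$ to be the Fubini-Study metric of an embedding $X_t\subset\P^N$. A solution of \eqref{eq} gives a second embedding, by $L^2$-orthonormal sections, with image $Y$, and a matrix $B$ with $BY=X_t$. In the new coordinates $z$, the reference metric is $\psi_B=\frac1m\log|Bz|^2$. This formula still makes sense when $B$ degenerates. We therefore regard $(Y,B)$ as a point of the projective scheme
$$\mathcal P=\Hilb(\P^N)\times\P(\mathrm{End}\,\C^{N+1}),\qquad g\cdot(Y,B)=(gY,Bg^{-1})\quad\text{for } g\in G=SL(N+1,\C),$$
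where the Hilbert polynomial is that of $X_0$. We show that every limit of such points solves \eqref{eq} with $\psi=\psi_B$. In Section \ref{sec4} we identify the limits for which $B$ is singular.

\begin{thm}\label{boundary}
Let $X,Y\subset\P^N$ be $\Q$-Fano varieties embedded by the complete linear systems $|-mK_X|$ and $|-mK_Y|$, with $X$ K-polystable. Suppose that $(Y,B)\in\overline{G\cdot(X,\mathrm{Id})}$, that $\det B=0$, and that for some $s\in(0,1]$ equation \eqref{eq} with $\psi=\psi_B$ has a continuous plurisubharmonic (psh) solution on $Y$. Then $s=1$, $Y\cong X$, and $\Aut(X)$ is infinite.
\end{thm}

Theorem \ref{main} then follows from the intermediate value theorem. If the normalized determinant of $B$ stays away from zero for all small $t$, the paths reach $s=1$ and the KE metrics converge to one on $X_0$. If not, we stop the paths where the determinant equals a small number $\delta$, let $t\to0$, then let $\delta\to0$, and apply Theorem \ref{boundary}.

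Several of these ideas have precedents. Stopping a path at a prescribed value of a functional is a device used repeatedly in \cite{SSY}. The scheme of reductivity, slice theorem and vanishing Futaki invariant comes from \cite{Do,CDS}. It was adapted to Aubin's path on a fixed manifold by Datar and Sz\'ekelyhidi \cite{DSz}, and combined with \cite{LS} by Ross and Sz\'ekelyhidi \cite{RS}. Those two papers treat the limit of $\omega_\psi$ as a current and approximate it by divisors in order to apply the slice theorem. Recording it as a matrix makes the approximation unnecessary. Uniform integrability estimates like Proposition \ref{alpha} are due to Di Nezza, Guedj and Guenancia \cite{DGG}; we include a direct proof. The other simplification is that we make a single stopping argument, which replaces the continuity method on $X_0$ and gives both parts of the theorem at once.

\section{Existence for small $s$ and an $L^\infty$-bound}\label{sec2}

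We shrink $\Delta$ freely, and all objects on $\X$ are understood to be defined over a slightly larger disc. Constants $C$ are independent of $t$. Since $\pi$ is flat, it is a submersion along $X_0^{reg}$. So each point of $X_0^{reg}$ has a neighborhood in $\X$ which is the product of a ball and a small disc. We call this a \emph{product chart}.

\subsection{A uniform alpha-invariant estimate}

\begin{prop}\label{alpha}
After shrinking $\Delta$, there is $a\in(0,1)$ with the following property. For each continuous metric $\psi$ on $-K_{\X/\Delta}$ there is $C$ such that
$$\int_{X_t}e^{-au}e^{-\psi_t}\le C$$
whenever $t\ne0$, $\sup_{X_t}u=0$, and $\psi_t+u$ is a smooth metric with positive curvature.
\end{prop}

\begin{proof}
Changing $\psi$ only changes $C$, so we may choose it. Take $n+1$ sections of $L$ with no common zero on $X_0$, and hence, after shrinking, on $\X$. They define finite maps $p_t:X_t\to\P^n$, of a degree $d$ independent of $t$. Let $\psi$ be the induced metric, so that $\omega_{\psi_t}=\lambda^{-1}p_t^*\omega_{FS}$. The Jacobians of the maps $p_t$ form a section $J$ of $K_{\X/\Delta}+(n+1)L$. Its divisor $R$ is effective and $\Q$-Cartier, and does not contain $X_0$. With a suitable continuous norm,
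$$p_t^*\omega_{FS}^n=|J|^2e^{-\psi_t}.$$
We will find $b,\epsilon>0$ such that, for small $t\neq0$,
\begin{equation}\label{two}
\int_{X_t}e^{-bu}|J|^2e^{-\psi_t}\le C,\qquad \int_{X_t}|J|^{-2\epsilon}e^{-\psi_t}\le C.
\end{equation}
We may take $b<1$. H\"older's inequality then gives the proposition with $a=b\epsilon/(1+\epsilon)$.

\emph{The first bound.} For $y\in\P^n$ let $v(y)$ be the sum, with multiplicities, of the values of $u$ on $p_t^{-1}(y)$, and let $w(y)$ be their maximum. Then $v$ is $d\lambda^{-1}\omega_{FS}$-psh, $w$ is $\lambda^{-1}\omega_{FS}$-psh, $\sup w=0$, and $v\circ p_t\le u$.

We claim that $\sup v\ge-C$ for small $t$. Otherwise there are $t_j\to0$ and $u_j$ with $\sup v_j\to-\infty$. Fix a closed ball $U\subset\P^n$ near which $p_0$ is an unramified covering. For small $t$ the set $p_t^{-1}(U)$ consists of $d$ sheets, each lying in a product chart. The functions $w_j$ are bounded in $L^1(\P^n)$, so $\sup u_j\geq-C$ on one of the sheets. Now a sequence of nonpositive functions on a ball, with complex Hessians uniformly bounded below, is bounded in $L^1_{loc}$ as soon as its suprema over one compact set are bounded below. Since $X_0^{reg}$ is connected, we can apply this along finite chains of product charts, and we obtain an $L^1$ bound for $u_j$ on all the sheets. Hence $\int_Uv_j\,\omega_{FS}^n\ge-C$, a contradiction.

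By the H\"ormander-Tian estimate on the fixed manifold $\P^n$ \cite[Proposition 2.1]{Ti}, there is $b>0$ with $\int_{\P^n}e^{-b(v-\sup v)}\omega_{FS}^n\le C$. Therefore
$$\int_{X_t}e^{-bu}p_t^*\omega_{FS}^n\le d\int_{\P^n}e^{-bv}\omega_{FS}^n\le C.$$

\emph{The second bound.} As $X_0$ is klt, so is $(X_0,\epsilon R|_{X_0})$ for small rational $\epsilon>0$. By inversion of adjunction\footnote{See \cite[Theorem 5.50]{KM}. The proof uses only resolution and relative Kawamata-Viehweg vanishing, and applies to analytic spaces near a compact subset.} the pair $(\X,X_0+\epsilon R)$ is plt near $X_0$. This means that on a log resolution the strict transform of $X_0$ has log discrepancy $0$, and all other divisors have positive log discrepancy. Near any point of the resolution lying over $t=0$ we can thus choose coordinates $x_0,\dots,x_n$ in a bounded polydisc such that $t=\prod x_i^{m_i}$ with $m_0\ge1$, and
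$$|J|^{-2\epsilon}e^{-\psi}\wedge\frac{\sqrt{-1}\,dt\wedge d\bar t}{|t|^2}\le C\prod_{i=0}^n|x_i|^{2b_i-2}\,dV(x),\qquad b_0\ge0,\quad b_1,\dots,b_n>0 .$$
Here $b_i$ is the log discrepancy of $\{x_i=0\}$, and the strict transform is $\{x_0=0\}$ if it passes through the point. We have $dt/t\equiv m_0\,dx_0/x_0$ modulo $dx_1,\dots,dx_n$. So on a fiber with $t\neq0$,
$$|J|^{-2\epsilon}e^{-\psi_t}\le C\prod_{i=1}^n|x_i|^{2b_i-2}\,dV(x_1,\dots,x_n).$$
The right side is integrable, and the projection of the fiber to $(x_1,\dots,x_n)$ is at most $m_0$ to one. Finitely many such charts cover the fibers over all small $t$, which proves \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{start}}

We recall the classical continuity method on a fixed fiber $X_t$, $t\neq0$ (see \cite{Yau,Au,BM}). Equation \eqref{eq} with $\psi=\psi_t$ has a path of smooth solutions $\phi_{t,s}$, continuous in the $C^\infty$ topology, on a maximal interval $[0,T_t)$ with $0<T_t\le1$. Moreover:
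\begin{quote}
$(*)$ If $\osc(\phi_{t,s}-\psi_t)$ stays bounded as $s\to T_t$, then $T_t=1$, and up to additive constants a subsequence converges smoothly to a solution $\phi_{t,1}$ with $s=1$.
\end{quote}

Put $s_0=a/2$. Let $0<s\le s_0$ with $s<T_t$, and normalize $\phi=\phi_{t,s}$ so that $u=\phi-\psi_t$ has supremum $0$. Then
\begin{equation}\label{Z}
\MA(\phi)=Z^{-1}e^{-su}e^{-\psi_t},\qquad Z=\int_{X_t}e^{-su}e^{-\psi_t}.
\end{equation}
We have $Z\le C$ by Proposition \ref{alpha}, and $Z\ge C^{-1}$ by integrating over one product chart. Jensen's inequality gives
$$(a-s)\int_{X_t}(-u)\MA(\phi)\le\log\int_{X_t}e^{-(a-s)u}\MA(\phi)=\log\Big(Z^{-1}\int_{X_t}e^{-au}e^{-\psi_t}\Big)\le C.$$
Since $\Ric\omega_\phi\ge s\omega_\phi$, Myers' theorem and \cite[Theorem 3.2]{BM} show that the Green function of $\omega_\phi$ is bounded below by $-C/s$. As $\Delta_{\omega_\phi}u\le n$, Green's formula yields
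$$\osc u=-\inf u\le\int_{X_t}(-u)\MA(\phi)+C/s\le C'/s .$$
By $(*)$ this forces $T_t>s_0$, and at $s=s_0$ it is the required bound. \qed

\section{Gromov-Hausdorff limits along the path}\label{sec3}

\subsection{Projective embeddings and the determinant}

The next statement is \cite[Theorems 1.1 and 1.2]{LS} for the polarization $-\lambda K_M$, with the embeddings constructed as in \cite[Section 4]{DS}. The diameter bound it requires comes from Myers' theorem. The upper bounds in (a) are the Moser iteration estimates of \cite[Proposition 2.1]{DS}, and part (c) is the original case treated in \cite{DS}.

\begin{thm}[Donaldson-Sun, Liu-Sz\'ekelyhidi]\label{compact}
Given $n,V,s_0,\lambda$, there are a multiple $m$ of $\lambda$ and a constant $C$ with the following properties. Let $M$ be a Fano $n$-fold, and let $\phi$ be a smooth metric on $-K_M$ such that $\omega_\phi$ is K\"ahler, $\int_M\omega_\phi^n=V$ and $\Ric\omega_\phi\ge s_0\omega_\phi$. Let $S=(S_0,\dots,S_N)$ be a basis of $H^0(M,-mK_M)$ which is orthonormal for $\int_M|\cdot|^2e^{-m\phi}\MA(\phi)$, and put $\rho=|S|^2e^{-m\phi}$.
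\begin{enumerate}
\item[(a)] $S$ embeds $M$ in $\P^N$. We have $C^{-1}\le\rho\le C$, and the covariant derivatives of the $S_i$ have norm at most $C$. In particular $|\nabla\rho|\le C$ and $S^*\omega_{FS}\le C\omega_\phi$.
\item[(b)] Every sequence $(M_j,\phi_j,S^{(j)})$ of such data has a subsequence along which $(M_j,\omega_{\phi_j})$ has a Gromov-Hausdorff limit, the images $S^{(j)}(M_j)$ converge to a normal projective variety $Y$, and the maps $S^{(j)}$ converge to a homeomorphism from the metric limit onto $Y$.
\item[(c)] If the $\omega_{\phi_j}$ are KE, they converge smoothly on $Y^{reg}$ to a weak KE metric on $Y$, whose metric completion is the Gromov-Hausdorff limit.
\end{enumerate}
\end{thm}

Convergence as in (b) and (c) is what is meant in Theorem \ref{main}. It makes no difference whether the limit in (b) is taken as a cycle or in the Hilbert scheme, since a generically reduced flat limit of varieties with normal support is reduced \cite[Lemma III.9.12]{Ha}.

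Take $s_0$ from Theorem \ref{start}, and then $m$ from Theorem \ref{compact}. By Kawamata-Viehweg vanishing, the spaces $H^0(X_t,-mK_{X_t})$, $t\in\Delta$, form a vector bundle. Fix a frame $\sigma=(\sigma_0,\dots,\sigma_N)$ of it and use it to embed the fibers in $\P^N$. Then $X_t\to X_0$ in the Hilbert scheme. From now on
$$\psi=\tfrac1m\log|\sigma|^2 .$$

Let $\phi$ be a smooth solution of \eqref{eq} on $X_t$ with $t\ne0$ and $s\in[s_0,1]$. Then $\Ric\omega_\phi\ge s_0\omega_\phi$. Choose $S$ as in Theorem \ref{compact}, and define $Y$ and an invertible matrix $B$ by
$$Y=S(X_t),\qquad \sigma=BS .$$
Thus $BY=X_t$, and $BB^*$ is the Gram matrix of $\sigma$. We call $(s,Y,B)\in[s_0,1]\times\mathcal P$ a \emph{triple over $t$}. Using the Hilbert-Schmidt norm, set
$$D(B)=|\det B|\,/\,\|B\|^{N+1}.$$
This is a continuous function on $\P(\mathrm{End}\,\C^{N+1})$ which depends only on $BB^*$. Hence the path $\phi_{t,s}$ gives a well-defined continuous function $s\mapsto D(t,s)$ on $[s_0,T_t)$.

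\begin{lem}\label{det}
\begin{enumerate}
\item[(i)] If $D(B)\ge\delta>0$, then $\osc(\phi-\psi_t)\le C_\delta$.
\item[(ii)] There is $\delta_0>0$ such that $D(t,s_0)\ge\delta_0$ for all small $t\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Theorem \ref{compact}(a) and the identity
\begin{equation}\label{compare}
m(\psi_t-\phi)=\log\frac{|BS|^2}{|S|^2}+\log\rho .
\end{equation}
For (ii), normalize $\phi=\phi_{t,s_0}$ as in \eqref{Z}. By Theorem \ref{start}, the matrix $BB^*$ is uniformly comparable to the matrix $\big(\int_{X_t}\sigma_i\bar\sigma_je^{-m\psi_t}e^{-\psi_t}\big)$. The trace of the latter is $\int_{X_t}e^{-\psi_t}\le C$. It is bounded below by the corresponding matrix of integrals over one product chart. As $t\to0$, this converges to a positive definite matrix, because the $\sigma_i$ are linearly independent on every open subset of $X_0$.
\end{proof}

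\subsection{The limit equation}

Let $\cS\subset[s_0,1]\times\mathcal P$ be the set of all limits of sequences of triples over $t_j$, with $t_j\to0$. It is closed by a diagonal argument, and hence compact. Passing to the limit in $B_jY_j=X_{t_j}$, we see that
\begin{equation}\label{orbit}
(s,Y,B)\in\cS\ \text{ and }\ \det B\neq0\quad\Longrightarrow\quad BY=X_0,\ \text{ that is, }\ (Y,B)\in G\cdot(X_0,\mathrm{Id}).
\end{equation}

\begin{thm}\label{limit}
Let $(s,Y,B)\in\cS$. Then $Y$ is a $\Q$-Fano variety, the homogeneous coordinates $z_0,\dots,z_N$ form a basis of $H^0(Y,-mK_Y)$, and equation \eqref{eq} with $\psi=\psi_B=\frac1m\log|Bz|^2$ has a continuous psh solution $\phi$ on $Y$. If $s=1$, then $\omega_\phi$ is a weak KE metric.
\end{thm}

\begin{proof}
Let $(s_j,Y_j,B_j)\to(s,Y,B)$ be triples over $t_j$, coming from solutions $\phi_j$. Normalize $\|B_j\|=\|B\|=1$ and $B_j\to B$, and identify $X_{t_j}$ with $Y_j$. We pass to subsequences freely. By Theorem \ref{compact}, $Y$ is normal, and the uniformly Lipschitz functions $u_j=-\frac1m\log\rho_j$ converge to a continuous function $u$ on $Y$, in the sense that $u_j(y_j)\to u(y)$ whenever $y_j\in Y_j$ tend to $y$.

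A linear form $\ell$ of unit length defines a section of unit $L^2$ norm on $Y_j$. Hence $\sup_{Y_j}|\ell(z)|^2/|z|^2\ge(\sup\rho_j)^{-1}\geq C^{-1}$. It follows that $Y$ lies in no hyperplane. In particular $A=Y\cap\{Bz=0\}$ is a proper subvariety.

We have $\omega_{\phi_j}=\frac1m\omega_{FS}+\ddb u_j$, and \eqref{eq} can be written as
\begin{equation}\label{eqj}
\MA(\phi_j)=F_j\,|\Omega_j|^{2/m},\qquad F_j=e^{-s_ju_j}\Big(\frac{|B_jz|}{|z|}\Big)^{-2(1-s_j)/m}\ge C^{-1}.
\end{equation}
Here $\Omega_j$ is the trivialization of $K_{Y_j}^m\otimes\O(1)$ given by the embedding, scaled to absorb the constant. The volume form $|\Omega_j|^{2/m}$ is formed using the Fubini-Study norm on $\O(1)$. By \eqref{eqj} its mass is at most $C$.

Near a point of $Y^{reg}$, flatness shows that the $Y_j$ are holomorphic graphs over a ball in $Y$, converging smoothly to it. In such a chart $\Omega_j$ is a nowhere vanishing holomorphic function, bounded in $L^{2/m}$ and hence locally bounded. So the $\Omega_j$ subconverge locally uniformly to a holomorphic section $\Omega$ of $K^m\otimes\O(1)$ over $Y^{reg}$. In the same charts $u_j\to u$ uniformly. Therefore $\omega=\frac1m\omega_{FS}+\ddb u$ satisfies $\omega\geq C^{-1}\omega_{FS}$, and $\omega_{\phi_j}^n\to\omega^n$ weakly by the Bedford-Taylor convergence theorem. We obtain
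\begin{equation}\label{eqlim}
V^{-1}\omega^n=e^{-su}\Big(\frac{|Bz|}{|z|}\Big)^{-2(1-s)/m}|\Omega|^{2/m}\quad\text{on }Y^{reg}\setminus A .
\end{equation}
Since $u$ is continuous and $Y$ is normal, $u$ is $\frac1m\omega_{FS}$-psh on all of $Y$. The measure $\omega^n$ has total mass $V$ and does not charge proper subvarieties. Hence \eqref{eqlim} holds on $Y$, and $\Omega\not\equiv0$. By Hurwitz's theorem $\Omega$ has no zeros on the connected manifold $Y^{reg}$. By normality it defines an isomorphism $\O_Y(1)\cong\O_Y(-mK_Y)$.

Under this isomorphism $|\Omega|^{2/m}=e^{-\chi}$, where $\chi=\frac1m\log|z|^2$. This volume form has finite mass by \eqref{eqlim}, which is equivalent to $Y$ being klt \cite[Section 3]{BBEGZ}. So $Y$ is $\Q$-Fano. By vanishing and flatness $h^0(Y,\O(1))=N+1$, so the $z_i$ form a basis. Finally, \eqref{eqlim} is equation \eqref{eq} for $\phi=\chi+u$. When $s=1$, continuous psh solutions are smooth on $Y^{reg}$ \cite[Section 3]{BBEGZ}, so $\omega$ is a weak KE metric.
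\end{proof}

\section{Existence of K\"ahler-Einstein metrics}\label{sec4}

We first prove Theorem \ref{boundary}. Let $Y,B,s$ be as in its statement, and let $\phi$ be the solution. Automorphisms of $Y$ act on $-K_Y$ in the natural way, and so they are induced by elements of $G$. Let $H\subset G$ be the stabilizer of $(Y,B)$ if $s<1$, and the stabilizer of $Y$ if $s=1$. For $s<1$, each element of $H$ preserves $\psi_B$ up to an additive constant. In both cases, therefore, $H$ permutes the solutions of \eqref{eq}.

\subsection{Reductivity}

We use Berndtsson's uniqueness theorem \cite{Bern} in the following form, which is \cite[Theorem 5.1]{BBEGZ} for $s=1$ and \cite[Proposition 5]{DSz} for $s<1$.

\begin{thm}\label{unique}
Let $Y$ be a $\Q$-Fano variety, $\psi$ a possibly singular psh metric on $-K_Y$, and $s\in(0,1]$. If $\phi,\phi'$ are continuous psh solutions of \eqref{eq}, then there is a holomorphic vector field $\xi$ on $Y$ whose flow $(f_\zeta)_{\zeta\in\C}$ satisfies $f_1^*\omega_\phi=\omega_{\phi'}$, and $f_\zeta^*\omega_\phi=\omega_\phi$ for imaginary $\zeta$. If $s<1$, then moreover $\iota_\xi\omega_\psi=0$.
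\end{thm}

\begin{lem}\label{reductive}
The group $H$ is reductive, and $K=\{h\in H: h^*\omega_\phi=\omega_\phi\}$ is a maximal compact subgroup of it.
\end{lem}

\begin{proof}
The group $K$ is closed in $G$, and it preserves up to scale the $L^2$ inner product which $\phi$ defines on $H^0(Y,-mK_Y)$. So $K$ is compact. A compact linear group is maximal compact in its Zariski closure, which is reductive. It therefore suffices to show that $K$ is Zariski dense in $H$.

Given $h\in H$, apply Theorem \ref{unique} to $\phi$ and $h^*\phi$, and lift $f_\zeta$ to a one-parameter subgroup of $G$. We claim that $f_\zeta\in H$. This is clear if $s=1$, so let $s<1$. Away from $\{Bz=0\}$, the form $m\omega_{\psi_B}$ is the pull-back of $\omega_{FS}$ under $y\mapsto[Bz(y)]$. The condition $\iota_\xi\omega_{\psi_B}=0$ says there that this map is constant along the flow. Hence $f_\zeta^*(Bz)=q\cdot Bz$ for a meromorphic function $q$ on $Y$. By Cartan's formula the flow also preserves the closed current $\omega_{\psi_B}$ on $Y^{reg}$. Thus $\ddb\log|q|^2=0$ there, so $q$ has neither zeros nor poles, and is constant. Since $Y$ spans $\P^N$, the claim follows.

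Now $f_\zeta\in K$ for imaginary $\zeta$, so $f_\zeta$ lies in the Zariski closure of $K$ for all $\zeta$. As $hf_1^{-1}\in K$, the same is true of $h$.
\end{proof}

\subsection{The Futaki invariant}

Let $\gamma:\C^*\to H$ be a one-parameter subgroup. Choose a basis $z'_0,\dots,z'_N$ of $H^0(Y,-mK_Y)$ with $\gamma(\tau)^*z'_i=\tau^{a_i}z'_i$, and put
$$\chi=\tfrac1m\log|z'|^2,\qquad \bar a=\int_Y\frac{\sum a_i|z'_i|^2}{|z'|^2}\MA(\chi),\qquad a_{\max}=\max_ia_i .$$
In these coordinates $\gamma(\tau)$ is a scalar multiple of $\mathrm{diag}(\tau^{a_i})$. If $Y=\lim_{\tau\to0}\gamma(\tau)X'$ with $X'\in G\cdot X$, we get a special test configuration for $X$, and its Futaki invariant is a positive multiple of $\bar a$. (See \cite{DT,Be}, or the formula in \cite[Section 2]{DSz}, whose second term vanishes for the natural action on $-K_Y$.) We use K-polystability only through the following consequence:
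\begin{equation}\label{K}
\text{for such a degeneration, $\bar a\ge0$, and $\bar a=0$ implies $Y\cong X$.}
\end{equation}

The next lemma is the vanishing of the twisted Futaki invariant of \cite{DSz}, which in our situation has an elementary proof.

\begin{lem}\label{futaki}
If $s<1$, assume that $\gamma(\tau)^*(Bz)=\tau^{a_{\max}}Bz$. Then $s\bar a+(1-s)a_{\max}=0$.
\end{lem}

\begin{proof}
The circle $\gamma(S^1)$ is conjugate in $H$ to a subgroup of $K$. After replacing $\phi$ by its pull-back under an element of $H$, we may thus assume that the circle preserves $\omega_\phi$. It then preserves $\phi$, since there is no nontrivial continuous homomorphism $S^1\to\R$.

For $r\in\R$ write $\phi_r=\gamma(e^{r/2})^*\phi$, and similarly $\chi_r=\frac1m\log\sum e^{ra_i}|z'_i|^2$. At each point of $Y^{reg}$, the function $\zeta\mapsto\gamma(e^{\zeta/2})^*\phi-\phi$ is subharmonic and depends only on $\mathrm{Re}\,\zeta$. So $\phi_r-\phi$ is convex in $r$. Comparison with $\chi_r$ gives $|\phi_r-\phi|\le C+C|r|$, and convexity improves this to
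\begin{equation}\label{lip}
|\phi_r-\phi|\le C|r| .
\end{equation}

Let $E$ be the Monge-Amp\`ere energy, the primitive of $\MA$ on bounded psh metrics. Differences of $E$ are invariant under automorphisms, so $E(\phi_r)-E(\phi)=E(\chi_r)-E(\chi)$. Also $\frac{d}{dr}E(\chi_r)=\int_Y\dot\chi_r\MA(\chi_r)=\bar a/m$. The concavity of $E$ along affine segments now gives
\begin{equation}\label{conc}
r\bar a/m=E(\phi_r)-E(\phi)\le\int_Y(\phi_r-\phi)\MA(\phi).
\end{equation}
On the other hand, pull back equation \eqref{eq} by $\gamma(e^{r/2})$. For $s<1$ this changes $\psi_B$ by the constant $ra_{\max}/m$. Since $\MA(\phi_r)$ has mass $1$, we get
$$\int_Ye^{-s(\phi_r-\phi)}\MA(\phi)=e^{(1-s)ra_{\max}/m}.$$
By \eqref{lip} we can expand both sides at $r=0$, which yields
$$s\int_Y(\phi_r-\phi)\MA(\phi)=-(1-s)ra_{\max}/m+O(r^2).$$
Together with \eqref{conc} this gives $r\big(s\bar a+(1-s)a_{\max}\big)\le O(r^2)$ for both signs of $r$.
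\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Suppose first that $s<1$. By Lemma \ref{reductive} and Lemma \ref{slice} of the appendix, there are $(X',B')\in G\cdot(X,\mathrm{Id})$ and $\gamma:\C^*\to H$ with
$$\big(\gamma(\tau)X',\,B'\gamma(\tau)^{-1}\big)\longrightarrow(Y,B)\quad\text{as }\tau\to0 .$$
In the coordinates $z'$, the $i$-th column of $B'\gamma(\tau)^{-1}$ is, up to a common scalar, $\tau^{-a_i}$ times the $i$-th column of $B'$. These columns are nonzero because $B'$ is invertible. So the columns which survive in the projective limit are exactly those with $a_i=a_{\max}$. This is the hypothesis of Lemma \ref{futaki}. Since $B$ is singular, the $a_i$ are not all equal, and hence $\bar a<a_{\max}$. The lemma gives
$$\bar a=-(1-s)(a_{\max}-\bar a)<0,$$
contradicting \eqref{K}.

Therefore $s=1$. Apply Lemma \ref{slice} to $Y\in\overline{G\cdot X}$ in the Hilbert scheme. It gives $\gamma:\C^*\to H$ degenerating some $X'\in G\cdot X$ to $Y$. By Lemma \ref{futaki} we have $\bar a=0$, so $Y\cong X$ by \eqref{K}. Both varieties are embedded by $|-mK|$, so $Y\in G\cdot X$.

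Finally, write $(Y,B)=\lim(g_jX,g_j^{-1})$ with $g_j\in G$. If $\Aut(X)$ were finite, the orbit map $G\to G\cdot X$ would be a finite covering of a locally closed set, and so proper. As $g_jX\to Y\in G\cdot X$, a subsequence of $g_j$ would converge in $G$. Then $B$ would be invertible, which it is not.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

There are two cases.

\medskip
\noindent\emph{Case 1: there is $\delta>0$ such that $D(t,s)\ge\delta$ for all small $t\ne0$ and all $s\in[s_0,T_t)$.}

By Lemma \ref{det}(i) and $(*)$, each such $X_t$ has a KE metric $\omega_t=\omega_{\phi_{t,1}}$, and its triple $(1,Y_t,B_t)$ satisfies $D(B_t)\ge\delta$. Along any sequence $t_j\to0$ these triples subconverge to some $(1,Y,B)\in\cS$ with $\det B\neq0$. By \eqref{orbit} we have $Y\cong X_0$, and by Theorem \ref{limit} there is a weak KE metric $\omega_0$ on $X_0$.

Suppose in addition that $\Aut(X_0)$ is discrete. Then $X_0$ has no nonzero holomorphic vector fields, so $\omega_0$ is unique by Theorem \ref{unique}. By Theorem \ref{compact}(b) and (c), every sequence $t_j\to0$ has a subsequence along which $(X_{t_j},\omega_{t_j})$ converges to this same limit $(X_0,\omega_0)$. Hence the whole family converges.

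\medskip
\noindent\emph{Case 2: there is no such $\delta$.}

Fix $\delta\in(0,\delta_0)$, with $\delta_0$ as in Lemma \ref{det}(ii). There is a sequence $t_j\to0$ such that $D(t_j,\cdot)$ takes a value below $\delta$. Since $D(t_j,s_0)\ge\delta_0$, there is $s_j$ with $D(t_j,s_j)=\delta$. A limit of the corresponding triples is a point $(s_\delta,Y_\delta,B_\delta)\in\cS$ with $D(B_\delta)=\delta$. By \eqref{orbit}, $(Y_\delta,B_\delta)\in G\cdot(X_0,\mathrm{Id})$.

Now let $\delta\to0$. Since $\cS$ is compact, we obtain $(s,Y,B)\in\cS$ with
$$\det B=0,\qquad (Y,B)\in\overline{G\cdot(X_0,\mathrm{Id})}.$$
By Theorem \ref{limit} the hypotheses of Theorem \ref{boundary} hold. So $s=1$ and $Y\cong X_0$, which means that $X_0$ has a weak KE metric. Moreover $\Aut(X_0)$ is infinite. Being a linear algebraic group, it is not discrete.

\medskip
Part 1 of the theorem holds in both cases. If $\Aut(X_0)$ is discrete, only Case 1 can occur, and this proves part 2. \qed

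\begin{rmk}
When $\Aut(X_0)$ is discrete, Lemma \ref{det}(i) also bounds $\osc(\phi_{t,1}-\psi_t)$ uniformly in $t$. When $\X$ is a product family, the argument recovers the existence theorem of \cite{CDS}.
\end{rmk}

\appendix
\section{Appendix}

The following consequence of Luna's slice construction is due to Donaldson \cite{Do}. It applies to the Hilbert scheme and to $\mathcal P$ through the Pl\"ucker and Segre embeddings. We include the proof for completeness.

\begin{lem}\label{slice}
Let $G$ act linearly on $\P(W)$, and let $y\in\overline{G\cdot x}$ have reductive stabilizer $H$. Then there are $x'\in G\cdot x$ and a one-parameter subgroup $\gamma:\C^*\to H$ with $\lim_{\tau\to0}\gamma(\tau)x'=y$.
\end{lem}

\begin{proof}
Write $y=[v]$, and choose an $H$-invariant complement $W'$ to $\C v+\mathfrak gv$ in $W$, where $\mathfrak g$ is the Lie algebra of $G$. The set $\Sigma=\{[v+w]:w\in W'\}$ is a vector space with origin $y$, on which $H$ acts linearly. It is transverse to $G\cdot y$ at $y$ and has complementary dimension. So the map $G\times^H\Sigma\to\P(W)$ is \'etale at $[1,y]$, and hence on a $G$-invariant Zariski open neighborhood of that point.

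The preimage of $G\cdot x$ in this neighborhood is a finite union of $G$-orbits, because the fibers of the map are finite. It contains $[1,y]$ in its closure, because the map is open. Thus $[1,y]$ lies in the closure of one of these orbits. Equivalently, $y\in\overline{H\cdot x'}$ for some $x'\in\Sigma\cap G\cdot x$. The Hilbert-Mumford criterion for the representation $\Sigma$ of $H$ provides $\gamma$.
\end{proof}

\end{document}
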